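\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\newcommand{\hpcf}{\chi^h_{\mathrm{pcf}}}

\title{A short proof of a Brooks-type theorem for proper $h$-conflict-free coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph $G$ is \emph{$h$-conflict-free} if each vertex $v$ sees at least $\min\{\deg_G(v),h\}$ colors exactly once among its neighbors.
Cho, Choi, Kwon, and Park proved that $(h+1)\D-1$ colors suffice for such a coloring whenever the maximum degree $\D$ is at least $h+2$.
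We give a short, self-contained proof of their theorem.
It precolors at most $2\D-1$ vertices and colors the others greedily, never stepping back by more than one vertex.
A single argument covers all values of $h$ and $\D$, and it also proves the list version.
\end{abstract}

\section{Introduction and main results}

We consider only finite simple graphs.
We write $N_G(v)$ for the set of neighbors of a vertex $v$ in a graph $G$, $\deg_G(v)$ for their number, and $\D(G)$ for the maximum degree.
A coloring of the vertices is \emph{proper} if adjacent vertices get different colors.
The greedy algorithm finds a proper coloring with $\D(G)+1$ colors, and Brooks~\cite{Brooks} determined when one color can be saved.
This paper is about saving two colors from the greedy bound for a more demanding kind of coloring.

Given a coloring of some or all vertices of $G$, a \emph{unique color} of a vertex $v$ is a color used on exactly one neighbor of $v$.
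For a positive integer $h$, a proper coloring of $G$ is \emph{$h$-conflict-free} if every vertex $v$ has at least $\min\{\deg_G(v),h\}$ unique colors.
The least number of colors in such a coloring is denoted by $\hpcf(G)$.
The case $h=1$ is due to Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a, and Sot\'ak~\cite{FLRS}, and its central problem was posed by Caro, Petru\v{s}evski, and \v{S}krekovski.

\begin{conjecture}[\cite{CPS}]\label{conj}
Every connected graph $G$ with $\D(G)\ge3$ satisfies $\pcf^1(G)\le\D(G)+1$.
\end{conjecture}

For $\D(G)=3$, the conjecture follows from a theorem of Liu and Yu~\cite{LY}.
For large maximum degree, Cranston and Liu~\cite{CL} showed that about $1.656\D(G)$ colors are enough, and Liu and Reed~\cite{LR} proved the conjecture asymptotically.
Chuet, Dai, Ouyang, and Pirot~\cite{CDOP} then obtained $\hpcf(G)\le h\D(G)+O(h\log\D(G))$.

Less is known when the maximum degree is not assumed to be large.
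A greedy algorithm in which each vertex protects up to $h$ unique colors gives $\hpcf(G)\le(h+1)\D(G)+1$; see \cite{PT,CL} for $h=1$ and \cite{CDOP} for all $h$.
Cho, Choi, Kwon, and Park lowered this bound by two.

\begin{theorem}[\cite{CCKP}]\label{thm:CCKP}
For every positive integer $h$, every graph $G$ with $\D(G)\ge h+2$ satisfies $\hpcf(G)\le(h+1)\D(G)-1$.
\end{theorem}

They also constructed infinitely many graphs with $h=\D(G)-2$ that need $(h+1)(\D(G)-1)$ colors.
For $h=1$, Lu, Ying, and Song~\cite{LYS} list Theorem~\ref{thm:CCKP} as the best known bound in the range $4\le\D(G)\le749$.

The proof in~\cite{CCKP}, which is the only one we know, has three parts.
The case $\D(G)=3$ is quoted from the literature, and the remaining cases with $h=\D(G)-2$ are settled by deleting an edge.
For $h\le\D(G)-3$, the graph is colored along an ear decomposition, and a long case analysis completes the coloring on a shortest cycle.
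We give one short argument for all cases, using no outside result.
It applies unchanged to lists, so we prove the following statement, which contains Theorem~\ref{thm:CCKP}.

\begin{theorem}\label{thm:main}
Let $h\ge1$ and $\D\ge h+2$ be integers, and let $G$ be a graph with $\D(G)\le\D$.
If each vertex $v$ is given a list $L(v)$ of $(h+1)\D-1$ colors, then $G$ has a proper $h$-conflict-free coloring in which each vertex gets a color from its list.
\end{theorem}

For $h=1$, the list statement was already known for $\D=3$~\cite{LY}, for $\D=4$ by work of Kashima, \v{S}krekovski, and Xu~\cite{KSX}, and for large $\D$~\cite{CL}.
To our knowledge it is new in general.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.
Several ideas come from~\cite{CCKP}: keeping a partial coloring good, counting the available colors, and ordering the vertices so that a vertex in danger is helped by the choice of color for its predecessor.
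Three changes make the proof short.
First, a vertex of degree $\D$ may always see one repeated color, which removes the distinction between $h=\D-2$ and $h\le\D-3$.
Second, a depth-first ordering replaces the ear decomposition.
Third, we begin by giving distinct colors to all but one of the neighbors of a suitable vertex.
This leaves room for the last vertex to be colored, and replaces the whole analysis of the shortest cycle.
Precoloring a few vertices whose deletion leaves the graph connected is the idea of Lov\'asz's proof~\cite{Lovasz} of Brooks' theorem, and depth-first search is used for that theorem by Bondy~\cite{Bondy} and Zaj\k{a}c~\cite{Zajac}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Components can be colored separately, so we assume that $G$ is connected and has at least two vertices.
All partial colorings below are proper and use colors from the lists.

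\subsection{Ordering the vertices}

\begin{lemma}\label{lem:order}
There are an induced subgraph $H$ of $G$ and an ordering $v_1,\ldots,v_n$ of $V(H)$ such that
\begin{enumerate}[(i)]
\item $\deg_H(v_n)=1$, and $v_n$ is adjacent to every vertex of $G$ outside $H$;
\item if $i<n$, then $v_i$ has a neighbor $v_j$ with $j>i$;
\item if $v_i$ has a neighbor $v_j$ with $j<i$, then $v_i$ is adjacent to $v_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the connected induced subgraphs of $G$ that have a vertex of degree $1$ (an edge is one), choose $H$ with the most vertices.
Let $n=|V(H)|$, and let $v_n$ have degree $1$ in $H$.
No vertex $y$ is at distance exactly $2$ from $V(H)$: adding $y$ and the middle vertex of a shortest path from $y$ to $V(H)$ would give a larger such subgraph, in which $y$ has degree $1$.
Hence every vertex $z$ outside $H$ has a neighbor in $H$.
Then $z$ is adjacent to $v_n$, as otherwise we could add $z$ to $H$.
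This proves (i).

Build the ordering backwards.
Once $v_n,\ldots,v_i$ are chosen with $i\ge2$, let $v_{i-1}$ be an unchosen neighbor of $v_i$ in $H$, if there is one.
If not, let $v_{i-1}$ be any unchosen vertex of $H$ with a chosen neighbor, which exists since $H$ is connected.
This rule gives (ii) and (iii).
\end{proof}

\subsection{Good partial colorings}

Let $\vp$ be a partial coloring, and let $u$ be a vertex, colored or not.
Let $t_\vp(u)$ be the number of uncolored neighbors of $u$.
The \emph{excess} $e_\vp(u)$ is the number of colored neighbors of $u$ minus the number of colors on them, so that
\[
|\vp(N_G(u))|=\deg_G(u)-t_\vp(u)-e_\vp(u).
\]
We call $u$ \emph{safe} if at least one of the following holds:
\begin{enumerate}[(S1)]
\item $u$ has at least $h$ unique colors;
\item $e_\vp(u)=0$;
\item $e_\vp(u)=1$ and $\deg_G(u)=\D$.
\end{enumerate}
We call $u$ \emph{free} if $e_\vp(u)=0$ and $\deg_G(u)=\D$.
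The coloring $\vp$ is \emph{good} if every vertex is safe.
A good coloring of all of $G$ is $h$-conflict-free, because a vertex as in (S3) then has $\D-2\ge h$ unique colors.

For each good $\vp$ and each vertex $u$, fix a set $W_\vp(u)$ of \emph{protected} colors as follows.
If (S1) holds, then $W_\vp(u)$ consists of $h$ unique colors of $u$.
Otherwise $W_\vp(u)=\vp(N_G(u))$, and this set consists of at most $h-1$ unique colors and at most one repeated color.
In both cases $|W_\vp(u)|\le h$.

\begin{lemma}\label{lem:safe}
Extend a good coloring $\vp$ by giving distinct colors to some uncolored vertices.
A vertex $u$ remains safe if
\begin{enumerate}[(i)]
\item no newly colored neighbor of $u$ gets a color in $W_\vp(u)$, or
\item $u$ is free under $\vp$ and has only one newly colored neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), if $u$ satisfies (S1) under $\vp$, then its $h$ protected colors stay unique; otherwise its excess does not change.
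In case (ii), $u$ has degree $\D$ and its new excess is at most $1$.
\end{proof}

Let $\vp$ be good, let $v$ be uncolored, and let $S$ be a set of free neighbors of $v$.
Define
\[
A_\vp(v,S)=L(v)\setminus\Bigl(\vp(N_G(v))\cup\bigcup_{u\in N_G(v)\setminus S}W_\vp(u)\Bigr).
\]
By Lemma~\ref{lem:safe}, giving $v$ any color in $A_\vp(v,S)$ produces a good coloring.
At most $|\vp(N_G(v))|+h(\deg_G(v)-|S|)$ colors are removed from $L(v)$, so
\begin{equation}\label{eq:count}
|A_\vp(v,S)|\ge(h+1)(\D-\deg_G(v))+t_\vp(v)+e_\vp(v)+h|S|-1.
\end{equation}

\subsection{Coloring the graph}

Take $H$ and $v_1,\ldots,v_n$ from Lemma~\ref{lem:order}, and let
\[
P=V(G)\setminus V(H),\qquad
Q=\{q\in V(H)\mid \deg_H(q)=1\text{ and }\deg_G(q)=\D\}.
\]
Lemma~\ref{lem:order}~(i) gives $|P|\le\D-1$.
If $Q$ is nonempty, then $|P|=\D-1$ and each vertex of $Q$ is adjacent to all of $P$, so $|Q|\le\D$.
Thus $|P\cup Q|\le2\D-1\le(h+1)\D-1$, and we can give the vertices of $P\cup Q$ distinct colors from their lists.
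This coloring is good, since every excess is $0$, and we never change it.
Note that \emph{each vertex of $Q$ is free as long as its only neighbor in $H$ is uncolored}.

For $0\le i\le n$, let $X_i=P\cup Q\cup\{v_1,\ldots,v_i\}$.
Since $X_n=V(G)$, the next claim completes the proof of Theorem~\ref{thm:main}.

\begin{claim}
For $0\le i\le n$, the coloring of $X_0$ extends to a coloring of $X_i$ whose restrictions to $X_0,\ldots,X_i$ are all good.
\end{claim}

\begin{proof}
We use induction on $i$, the case $i=0$ being done.
Let $\vp$ be such a coloring of $X_{i-1}$, and let $v=v_i$.
If $v\in Q$, then $X_i=X_{i-1}$, so assume $v\notin Q$.
Let $S=N_G(v)\cap Q$.
The vertices of $S$ are free, so we are done unless $A_\vp(v,S)=\emptyset$.
By~\eqref{eq:count}, we may therefore assume that
\[
\deg_G(v)=\D\qquad\text{and}\qquad t_\vp(v)+e_\vp(v)+|S|\le1.
\]
As $v\notin Q$, we have $\deg_H(v)\ne1$, and so $i<n$.
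By Lemma~\ref{lem:order}~(ii), $v$ has a neighbor $p$ that comes later in the ordering, and every such neighbor is uncolored or belongs to $S$.
It follows that
\begin{equation}\label{eq:tight}
t_\vp(v)+|S|=1\qquad\text{and}\qquad e_\vp(v)=0.
\end{equation}
In particular, $v$ is free, and $p$ is its only later neighbor.
Since $\deg_H(v)\ne1$, it also has an earlier neighbor, so $x=v_{i-1}$ is adjacent to $v$ by Lemma~\ref{lem:order}~(iii).
Moreover $x\notin Q$, since $p$ is the only neighbor of $v$ that is uncolored or in $Q$.

If $x$ is free, then \eqref{eq:count} and \eqref{eq:tight} give $|A_\vp(v,S\cup\{x\})|\ge h\ge1$, and we can color $v$.

Suppose that $x$ is not free, that is, $\deg_G(x)<\D$ or $e_\vp(x)\ge1$.
Uncolor $x$.
The resulting coloring $\psi$ is the restriction of $\vp$ to $X_{i-2}$, so it is good.
Under $\psi$, the vertex $v$ and the vertices of $S$ are still free.
Also $e_\psi(x)=e_\vp(x)$, $t_\psi(x)\ge1$, and $t_\psi(v)=t_\vp(v)+1$.
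Hence \eqref{eq:count} and \eqref{eq:tight} give
\[
|A_\psi(x,\{v\})|\ge h+1\ge2\qquad\text{and}\qquad|A_\psi(v,S)|\ge1.
\]
Choose distinct colors $\alpha\in A_\psi(x,\{v\})$ and $\beta\in A_\psi(v,S)$.
Giving $\alpha$ to $x$ yields a good coloring of $X_{i-1}$, and then giving $\beta$ to $v$ yields a proper coloring of $X_i$.
To see that the latter is good, apply Lemma~\ref{lem:safe} to $\psi$ and the two new colors.
Each vertex of $S\cup\{v\}$ satisfies condition~(ii), because $v$ is the only neighbor in $H$ of a vertex of $S$.
Every other vertex satisfies condition~(i), by the choice of $\alpha$ and $\beta$.
The colors on $X_{i-2}$ have not changed, so the restrictions to $X_0,\ldots,X_i$ are all good.
\end{proof}

\end{document}
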